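\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,booktabs,natbib,mathpazo}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\nd}{\lfloor n/d\rfloor}

\begin{document}

\title{Regret-free truth-telling:\\ all scoring rules and all Condorcet consistent rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which scoring rules are regret-free truth-telling, for every number of agents, every number of alternatives and every vector of scores, under both anonymous and neutral tie-breaking. This settles the case left open by Arribillaga, Bonifacio and Fernandez. The answer depends on the scores only through the highest position with a non-maximal score and one ratio. When this ratio is not an integer, or there are at least as many agents as alternatives, we also determine whether any tie-breaking at all yields a regret-free truth-telling rule. Finally, we show that the monotonicity assumed in the known impossibility for Condorcet consistent rules follows from regret-free truth-telling. With three or more alternatives, a Condorcet consistent and regret-free truth-telling rule exists exactly when there are two agents, or four agents and three alternatives.
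\end{abstract}

\section{Introduction}

With three or more possible outcomes, every non-dictatorial voting rule sometimes rewards a lie \citep{gibbard,satterthwaite}. An agent who learns only the outcome, however, may be unable to name a lie that would have been both safe and possibly useful. If no truthful agent can ever name one, the rule is regret-free truth-telling \citep{fernandez}.

\citet{abf}, henceforth ABF, study this property for maxmin, scoring and Condorcet consistent rules. They classify the maxmin rules completely, and their results for the other two families are partial. Consider $n$ agents, $m\geq 3$ alternatives and scores $s_1\leq\dots\leq s_m$, and let $K$ be the highest position whose score is not maximal. For $n>2$, ABF leave open the scoring rules with
\[
1<K<m-1,\qquad Kn\geq m,\qquad s_{K-1}<s_K,
\]
and expect the answer to be sensitive to the particular scores. For Condorcet consistent rules, their general impossibility theorem assumes a monotonicity condition. We close both gaps.

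Our main result classifies all scoring rules. For $K\geq2$, let
\[
d=m-n(K-1)\qquad\text{and}\qquad \rho=\frac{s_m-s_{K-1}}{s_m-s_K}.
\]
When a fixed agent breaks ties, the rule is regret-free truth-telling if and only if $d\geq1$ and $\rho>\nd$. The only exception is plurality with two agents, which is a dictatorship. When a fixed order breaks ties, one needs in addition that $d\leq (n+1)/2$ or $d=n+1$. In particular, the open region contains regret-free truth-telling rules of both kinds.

We then allow ties to be broken in any way. If $\rho$ is not an integer, no tie-breaking does better than a fixed agent. If $n\geq m$, negative plurality is the only scoring method that can be made regret-free truth-telling. Both statements have one exceptional size, five agents and three alternatives, which we solve separately. We do not settle arbitrary tie-breaking for all integer values of $\rho$ with few agents; Section \ref{sec:arbitrary} says exactly what remains.

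Lastly, we prove that under a regret-free truth-telling rule no agent can change the outcome by reordering the alternatives he ranks above it. The monotonicity hypothesis of ABF is therefore redundant. Moreover, their impossibility holds even when Condorcet consistency is weakened to the majority criterion.

\subsection{Related literature}

Regret-free truth-telling coincides with immunity to manipulation when agents know only the winner, studied by \citet{conitzer}, \citet{reijngoud} and \citet{endriss}; see \citet{gori} for a general framework. The closest work is ABF. Their Theorems 2 to 6 cover $K=1$ and, for $n>2$, the cases $K=m-1$, $Kn<m$ and $s_{K-1}=s_K$. Our Theorem \ref{th:scoring} contains these results. Its sufficiency proof develops their idea that a profitable lie must demote the winner and promote a worse alternative. Our Theorem \ref{th:condorcet} uses their cyclic profiles and their example for four agents.

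The invariance property that we derive goes back to \citet{barbera}, who use it to study protective behavior. \citet{berzi} use swaps above the winner to manipulate set-valued rules under winner information. Their agents observe the whole set of winners, so the question differs from ours. \citet{ikeda} studies worst-case strategy-proofness, a logically independent property, and finds that for $n\geq m$ negative plurality is the only scoring rule with fixed-order tie-breaking that can satisfy it.

Section \ref{sec:prelim} sets out the model and Section \ref{sec:top} proves the invariance property. Sections \ref{sec:scoring} and \ref{sec:condorcet} treat scoring rules and Condorcet consistent rules. Section \ref{sec:summary} collects the results, and the longer proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model}

The set of agents is $N=\{1,\dots,n\}$ with $n\geq2$, and the set of alternatives is $X$ with $|X|=m\geq3$. Let $\cP$ be the set of strict preferences on $X$. For $P_i\in\cP$, let $t_k(P_i)$ be the alternative in position $k$, counted from the bottom. Lists such as $P_i:a,b,c$, or $abc$ for short, run from best to worst. A \emph{rule} is a function $f:\cP^n\to X$. We do not require it to be onto.

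Fix scores $s_1\leq\dots\leq s_m$ with $s_1<s_m$. Each agent gives $s_k$ points to the alternative in his position $k$, and $\mathcal S(P)$ is the set of \emph{scoring winners}, the alternatives with most points at profile $P$. A \emph{selection} is a rule with $f(P)\in\mathcal S(P)$ for each $P$. Following ABF, a selection is \emph{$A$-scoring} if it always picks the best scoring winner according to a fixed order $\succ$. It is \emph{$N$-scoring} if it always picks the best one according to the report of a fixed agent, the \emph{tie-breaker}. \emph{Plurality} is the case $s_1=s_{m-1}$ and \emph{negative plurality} is the case $s_2=s_m$.

\subsection{Regret-free truth-telling}

\begin{definition}
A rule $f$ is \textbf{regret-free truth-telling} if, whenever $f(P_i',P_{-i})\,P_i\,f(P)$, some $P^\star_{-i}\in\cP^{n-1}$ satisfies
\[
f(P_i,P^\star_{-i})=f(P)\qquad\text{and}\qquad f(P)\,P_i\,f(P_i',P^\star_{-i}).
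\]
\end{definition}

We call such a $P^\star_{-i}$ a \emph{witness} against the lie $P_i'$, and we often shorten the name of the property to \emph{regret-free}.

\section{Top-invariance}\label{sec:top}

\begin{definition}
A rule $f$ is \textbf{top-invariant} if $f(P_i',P_{-i})=f(P)$ whenever $f(P)=t_k(P_i)$ and $t_\ell(P_i')=t_\ell(P_i)$ for each $\ell\leq k$.
\end{definition}

For the same changes of report, the monotonicity condition of ABF asks only that the outcome not fall below $f(P)$. It is thus implied by top-invariance.

\begin{theorem}\label{th:top}
Every regret-free truth-telling rule is top-invariant.
\end{theorem}

\begin{proof}
We use induction on $k$. Let $P_i$ and $P_i'$ agree in positions $1,\dots,k$, let $x=t_k(P_i)$, and let $f(P_i,Q_{-i})=x$. Suppose $f(P_i',Q_{-i})=t_\ell(P_i)$ for some $\ell<k$, which is impossible if $k=1$. The induction hypothesis, applied to the change from $P_i'$ to $P_i$, gives $f(P_i,Q_{-i})=t_\ell(P_i)\neq x$, a contradiction.

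Hence, at every subprofile where $P_i$ yields $x$, the report $P_i'$ yields $x$ or something better according to $P_i$. So there is no witness against $P_i'$. As $f$ is regret-free, $P_i'$ cannot yield something better at any of these subprofiles.
\end{proof}

\section{Scoring rules}\label{sec:scoring}

Let $K$ be defined by $s_K<s_{K+1}=s_m$; ABF call it $k^\star$. Define the \emph{penalty} of position $k$ by
\[
p_k=\frac{s_m-s_k}{s_m-s_K}.
\]
Write $\pi(P_i,x)=p_k$ if $x=t_k(P_i)$, and $\pi(P,x)=\sum_i\pi(P_i,x)$. The scoring winners are the alternatives with least total penalty. Let $d=m-n(K-1)$ and, if $K\geq2$, let $\rho=p_{K-1}\geq1$.

We say that an agent \emph{vetoes} the alternatives below position $K$, \emph{marks} the one in position $K$, and \emph{clears} the others. A veto carries a penalty of at least $\rho$, a mark carries a penalty of $1$, and clearing carries none. At every profile, at least $d$ alternatives are vetoed by nobody.

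\subsection{Anonymous and neutral tie-breaking}

\begin{theorem}\label{th:scoring}
Let $n\geq2$ and $m\geq3$.
\begin{enumerate}[(i)]
\item An $A$-scoring rule is regret-free truth-telling if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $K=1$ and $n\geq m-1$;
\item $d=n+1$, that is, $Kn=m-1$;
\item $K\geq2$, $1\leq d\leq (n+1)/2$ and $\rho>\nd$.
\end{enumerate}
\item An $N$-scoring rule is regret-free truth-telling if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $K=1$;
\item $K\geq2$, $d\geq1$ and $\rho>\nd$;
\item $n=2$ and the scores are those of plurality.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:scoring}.
\end{proof}

The conditions can be read as follows. If $d\geq1$, some unvetoed alternative receives at most $\nd$ marks. So $\rho>\nd$ guarantees that a vetoed alternative never wins. When this guarantee fails, we can make an alternative win although some agent vetoes it. That agent can then change the outcome by moving his mark, against Theorem \ref{th:top}.

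When the guarantee holds, a profitable lie must lower the penalty of some alternative $z$ that the liar ranks below the outcome. The lie is risky if the other agents can then make $z$ win. With neutral tie-breaking they always can. With anonymous tie-breaking, $z$ may lose all ties. If the liar marks $z$, the others must then place two marks on each of $d-1$ rivals, which explains the bound $2(d-1)\leq n-1$.

\begin{example}
Let $n=3$ and take the scores $(0,1,2,\dots,2)$, so that $K=\rho=2$ and $d=m-3$. The $N$-scoring rules are regret-free exactly when $m\geq5$. The $A$-scoring rules are regret-free exactly when $m\in\{5,7\}$. The cases $m=4,5,6$ lie in the region left open by ABF.
\end{example}

\subsection{Arbitrary tie-breaking}\label{sec:arbitrary}

Next we ask whether the failures in Theorem \ref{th:scoring} can be repaired by another way of breaking ties. For $K=1$, a regret-free selection exists by Theorem \ref{th:scoring} (ii).

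\begin{theorem}\label{th:selection}
Assume $K\geq2$.
\begin{enumerate}[(i)]
\item Let $d\geq1$. If $\rho\geq\nd$, some selection is regret-free truth-telling. If $\rho<\nd$ and $\rho$ is not an integer, none is.
\item Let $d\leq0$ and $(n,m)\neq(5,3)$. If $\rho>1$ or $n\geq m-K+2$, no selection is regret-free truth-telling.
\item Let $(n,m)=(5,3)$. Some selection is regret-free truth-telling if and only if $\rho=4$ or $\rho\geq5$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:selection}.
\end{proof}

Most of the negative statements come from a single profile at which every candidate outcome is ruled out: the agents who prefer some other alternative can overturn it by moving that alternative to the top. The remaining ones come from profiles at which top-invariance forces two different outcomes.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[(i)]
\item Let $K\geq 2$ and $(n,m)\neq(5,3)$, and suppose $\rho$ is not an integer. A regret-free selection exists if and only if the $N$-scoring rules are regret-free.
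\item Let $n\geq m$ and $(n,m)\neq(5,3)$. A regret-free selection exists if and only if the scores are those of negative plurality.
\item Let $n\geq3$. No selection from the Borda ($s_k=k$), Dowdall ($s_k=1/(m-k+1)$) or plurality scores is regret-free.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), compare Theorems \ref{th:scoring} (ii) and \ref{th:selection}. For (ii), $n\geq m$ and $K\geq2$ imply $d\leq0$ and $n\geq m-K+2$. In (iii) we have $K=m-1$, so both inequalities hold again. For $m=3$, the three ratios $\rho$ are $2$, $4/3$ and $1$.
\end{proof}

Theorem \ref{th:selection} is silent only when $n<m-K+2$ and either $d\geq1$ and $\rho$ is an integer below $\nd$, or $d\leq0$ and $\rho=1$. We do not have a full answer for arbitrary tie-breaking in these cases. The next example shows that the criterion must be different there.

\begin{example}
Let $n=3$ and $m=9$, with penalties $(1,1,1,1,0,0,0,0,0)$. Then $d=0$ and $\rho=1$, so no $A$-scoring or $N$-scoring rule is regret-free. Now let agents 2 and 3 each remove their four worst alternatives, and let agent 1 pick his best remaining one. The outcome has penalty $0$ if some alternative does, and penalty $1$ otherwise, so this rule is a selection.

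Agent 1 never gains by lying. A lie of agent 2 or 3 that changes the outcome $x$ must spare some $z$ which that agent would have removed. A witness is obtained when both other agents rank $z$ first and $x$ second.
\end{example}

\section{Condorcet consistent rules}\label{sec:condorcet}

A rule is \emph{Condorcet consistent} if it chooses any alternative that beats each of the others by a strict majority. It satisfies the \emph{majority criterion} if it chooses any alternative that more than $n/2$ agents rank first.

\begin{theorem}\label{th:condorcet}
Let $n\geq2$ and $m\geq3$. The following are equivalent:
\begin{enumerate}[(i)]
\item some regret-free truth-telling rule is Condorcet consistent;
\item some regret-free truth-telling rule satisfies the majority criterion;
\item $n=2$ or $(n,m)=(4,3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:condorcet}.
\end{proof}

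The idea is that a majority preferring $y$ to the outcome can move $y$ to the top, one agent at a time, without changing the outcome. This contradicts the majority criterion. The theorem removes the monotonicity hypothesis from Theorem 7 of ABF. It also applies to rules that are not Condorcet consistent, such as instant runoff and plurality with runoff, under any tie-breaking.

\section{Summary}\label{sec:summary}

Table \ref{tab} lists the conditions obtained. Each one is necessary and sufficient.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{5cm}p{7cm}l}
\toprule
Family & Contains a regret-free rule if and only if & \\
\midrule
$A$-scoring, $K\geq2$ & $d=n+1$, or $1\leq d\leq\frac{n+1}{2}$ and $\rho>\nd$ & Th.~\ref{th:scoring}\\[3pt]
$N$-scoring, $K\geq2$ & $d\geq1$ and $\rho>\nd$, or two-agent plurality & Th.~\ref{th:scoring}\\[3pt]
Selections, $K\geq2$, $\rho\notin\mathbb Z$ $^\dag$ & $d\geq1$ and $\rho>\nd$ & Cor.~\ref{cor}\\[3pt]
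Selections, $n\geq m$ $^\dag$ & $K=1$ & Cor.~\ref{cor}\\[3pt]
Selections, $(n,m)=(5,3)$ & $K=1$, or $\rho=4$, or $\rho\geq5$ & Th.~\ref{th:selection}\\[3pt]
Condorcet consistent, or majority criterion & $n=2$ or $(n,m)=(4,3)$ & Th.~\ref{th:condorcet}\\
\bottomrule
\end{tabular}
\caption{\emph{Main results for $m\geq3$. Rows marked $\dag$ assume $(n,m)\neq(5,3)$.}}\label{tab}
\end{table}

\appendix
\section{Appendix}

In the profiles below, positions that are not specified are filled arbitrarily.

\subsection{Auxiliary results}

Say that $y\neq x$ \emph{blocks} $x$ at $P$ if
\begin{equation}\label{eq:block}
\sum_{i:\,xP_iy}\pi(P_i,y)<\pi(P,x).
\end{equation}
Say that agent $i$ \emph{secures} $x$ at $P$ if he can make $x$ the only scoring winner by reordering the alternatives he ranks above $x$.

\begin{lemma}\label{lem:block}
Let $f$ be a top-invariant selection. If $x$ is blocked at $P$, then $f(P)\neq x$. If some agent secures $x$ at $P$, then $f(P)=x$.
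\end{lemma}

\begin{proof}
Suppose $f(P)=x$ and $y$ blocks $x$. Let the agents who prefer $y$ to $x$ move $y$ to the top, one at a time. The outcome stays $x$ and the penalty of $x$ is unchanged. The penalty of $y$ becomes the left side of \eqref{eq:block}, so $x$ is no longer a scoring winner, a contradiction. For the second claim, apply top-invariance at the reordered profile, where $x$ must be chosen.
\end{proof}

\begin{lemma}\label{lem:many}
If $K\geq2$, $n\geq m-K+2$ and $(n,m)\neq(5,3)$, no selection is top-invariant.
\end{lemma}

\begin{proof}
Let $\mu=m-K+2\geq3$. In Cases 1 to 3, all agents put the same $K-2$ alternatives at the bottom. These have penalty at least $n\rho$, while the top of agent 1 has penalty at most $(n-1)\rho$, so they are never scoring winners. We describe only the other $\mu$ alternatives, of which each agent vetoes one, with penalty $\rho$, and marks one. A \emph{cycle} is a group of three agents reporting $abc$, $bca$ and $cab$. It adds $\rho+1$ to the penalty of each of $a,b,c$.

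\begin{enumerate}
\item[\textbf{1.}] $\mu\geq4$. Name the alternatives $x,y,z_1,\dots,z_q$, with $q=\mu-2\geq2$. For $t=1,\dots,q$, agent $t+2$ vetoes $z_t$ and marks $z_{t+1}$, with indices modulo $q$. Any further agents copy agent 3. Agent 1 vetoes $x$, agent 2 vetoes $y$, and both mark $z_1$. If agent 1 marks $y$ instead, $x$ has penalty $\rho$ and every other alternative has at least $\rho+1$. So agent 1 secures $x$. Symmetrically, agent 2 secures $y$.

\item[\textbf{2.}] $\mu=3$ and $n=3$. In a cycle, $c$ blocks $a$, $a$ blocks $b$ and $b$ blocks $c$, since $\rho<\rho+1$.

\item[\textbf{3.}] $\mu=3$, $n\geq4$ and $n\neq5$. Write $n=2+2u+3v$ with $u\geq1$ and $v\in\{0,1\}$. Take $P_1:b,c,a$ and $P_2:a,c,b$, together with $u$ agents reporting $abc$, $u$ agents reporting $bac$, and $v$ cycles. If agent 1 switches to $cba$, the penalties of $a,b,c$ net of the cycles are $\rho+u$, $\rho+u+1$ and $2u\rho+1$. As $(2u-1)\rho+1-u\geq u>0$, agent 1 secures $a$. Symmetrically, agent 2 secures $b$.

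\item[\textbf{4.}] $\mu=3$ and $n=5$. Then $m\geq4$ and $K=m-1$. Let all agents rank four alternatives $a,b,c,e$ above the rest. Agents 3, 4, 5 form a cycle on $a,b,c$ and rank $e$ fourth. Let $P_1:b,e,a,c,\dots$ and $P_2:a,e,b,c,\dots$ If agent 1 swaps $b$ and $e$, then $a$ has penalty $2\rho+1$, $b$ has $2\rho+2$, and every other alternative has at least $3\rho+1$. So agent 1 secures $a$. Symmetrically, agent 2 secures $b$.
\end{enumerate}
In each case Lemma \ref{lem:block} rules out a top-invariant selection.
\end{proof}

\begin{lemma}\label{lem:cover}
If $K\geq2$, $d\leq0$, $\rho>1$ and $(n,m)\neq(5,3)$, no selection is top-invariant.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:many} we may assume $n<m-K+2$. Pick distinct alternatives $x_1,\dots,x_n$ and let $Y$ be the set of the other $m-n$. The assumptions give $K-2\leq|Y|\leq n(K-2)$. So $Y$ is a union of sets $D_1,\dots,D_n$, each of size $K-2$. Agent $i$ puts $D_i$ at the bottom, $x_i$ in position $K-1$, and $x_{i+1}$ in position $K$, with indices modulo $n$.

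Each $x_i$ has penalty $\rho$ from agent $i$, penalty $1$ from agent $i-1$, and no other penalty. Agent $i$ prefers $x_{i+1}$ to $x_i$, so $x_{i+1}$ blocks $x_i$: the left side of \eqref{eq:block} is at most $\rho<\rho+1$. Each $v\in D_i$ is blocked by $x_i$: the left side is at most $1<\rho\leq\pi(P,v)$. Thus every alternative is blocked, and Lemma \ref{lem:block} applies.
\end{proof}

The last lemma concerns $m=3$ and $n\in\{4,5\}$. Let $\lambda(P,v)$ be the number of agents who rank $v$ last. Since $3$ does not divide $n$, at most two alternatives minimize $\lambda(P,\cdot)$. The rule $g_0$ chooses a minimizer. If there are two, it decides between them by majority, using a fixed order if the vote is tied. The rule $g_1$ chooses $v$ if at least $n-1$ agents rank $v$ first, and otherwise agrees with $g_0$. Note that if $g_1(P)=v\neq g_0(P)$, then $n-1$ agents rank $v$ first and the remaining agent ranks it last. For $n=4$, $g_1$ is essentially the rule in Remark 3 of ABF.

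\begin{lemma}\label{lem:g}
If $m=3$ and $n\in\{4,5\}$, then $g_0$ and $g_1$ are regret-free.
\end{lemma}

\begin{proof}
Let $f\in\{g_0,g_1\}$, $P_i:x,y,z$ and $P'=(P_i',P_{-i})$, and suppose $f(P')\,P_i\,f(P)$. If $f=g_1$, the agents other than $i$ do not all have the same top, since otherwise $f(P')=f(P)$.

\begin{enumerate}
\item[\textbf{1.}] $f(P)=z$. Then $g_0(P)=z$. As $n\leq5$, only agent $i$ ranks $z$ last, and each of $x,y$ is last for some other agent. If $z$ is not last in $P_i'$, it is the only alternative with no last place at $P'$. If it is last, neither $\lambda$ nor any majority comparison involving $z$ changes. Either way $g_0(P')=z$.

So $f=g_1$, and at $P'$ the alternative $v=f(P')$ is first for all agents but one, say $j$, who ranks it last. Since $v$ is last for an agent other than $i$, we have $j\neq i$. Then $\lambda(P,v)=1$, and at $P$ all agents but $j$ prefer $v$ to $z$. This contradicts $g_0(P)=z$.

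\item[\textbf{2.}] $f(P)=y$ and $f(P')=x$. Suppose $y$ is not last in $P_i'$. As $P_i'\neq P_i$, it ranks $y$ above $x$. Agent $i$ does not rank the outcome first at either profile, so $g_0(P)=y$ and $g_0(P')=x$. Hence
\[
\lambda(P',x)\leq\lambda(P',y)=\lambda(P,y)\leq\lambda(P,x)\leq\lambda(P',x),
\]
and $x,y$ are the two minimizers at both profiles. But $y$ wins their vote at $P$ and gains a supporter at $P'$, a contradiction.

So $y$ is last in $P_i'$. Let $n-2$ of the other agents report $yzx$ and the remaining one $zyx$. With $P_i$ or with $P_i'$, no alternative has $n-1$ first places. The only alternative with no last place is $y$ under $P_i$ and $z$ under $P_i'$. This is a witness.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{th:scoring}}\label{app:scoring}

Let $f$ be an $A$-scoring or $N$-scoring rule, and consider the condition
\begin{equation}\label{V}
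K=1,\qquad\text{or}\qquad K\geq2,\ \ d\geq1\ \text{ and }\ \rho>\nd. \tag{V}
\end{equation}
Under \eqref{V} no scoring winner is vetoed. Indeed, for $K\geq2$ some unvetoed alternative has penalty at most $\nd<\rho$. Every condition listed in the theorem, except (ii.c), implies \eqref{V}. In case (ii.c) the rule always picks the top of the tie-breaker, so it is regret-free.

\medskip\noindent($\Longleftarrow$) Assume one of the listed conditions other than (ii.c). Let $x=f(P)$, $P'=(P_i',P_{-i})$ and $y=f(P')$, and suppose $yP_ix$. Put $c=\pi(P_i,x)$. Since $x$ is not vetoed, $c\in\{0,1\}$ and $P_i$ clears every alternative above $x$.

\medskip\noindent\textbf{Claim.} \emph{We have $\pi(P_i',x)>c$, and some $z$ satisfies $\pi(P_i,z)>c\geq\pi(P_i',z)$. In particular $xP_iz$.}

If $\pi(P_i',x)\leq c$, then, as $\pi(P_i,y)=0$,
\[
\pi(P',x)\leq\pi(P,x)\leq\pi(P,y)\leq\pi(P',y)\leq\pi(P',x).
\]
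So $x$ and $y$ are scoring winners at both profiles. If $i$ is the tie-breaker, this contradicts $f(P)=x$. Otherwise the same order breaks ties at both profiles, which contradicts $x\neq y$. Thus $\pi(P_i',x)>c$. Both reports give a penalty above $c$ to the same number of alternatives, and $x$ is among them only in $P_i'$. So some $z$ is among them only in $P_i$. This proves the Claim.

\medskip
We now build a witness $P^\star_{-i}$. Write $Q=(P_i,P^\star_{-i})$ and $Q'=(P_i',P^\star_{-i})$.

\begin{enumerate}
\item[\textbf{1.}] $K=m-1$. By \eqref{V}, $m-n(m-2)\geq1$. Hence $n=2$, $m=3$ and $\rho>2$, and $P_i:y,x,z$. Let the other agent report $xzy$. At $Q$, the penalties of $x,y,z$ are $1,\rho,\rho+1$, so $f(Q)=x$. At $Q'$, both $x$ and $y$ have penalty at least $\rho$ and $z$ has at most $2$, so $f(Q')=z$.

\item[\textbf{2.}] $K\leq m-2$ and $f$ is $N$-scoring. For $j\neq i$, obtain $P_j^\star$ from $P_j$ by moving $z$ to the top and $x$ to the second place, keeping the order of the rest. Then $\pi(Q,x)=c<\pi(Q,z)$. For $v\notin\{x,z\}$,
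\begin{equation}\label{eq:chain}
\pi(Q,v)\geq\pi(P,v)\geq\pi(P,x)\geq c.
\end{equation}
If $\pi(Q,v)=c$, the tie-breaker prefers $x$ to $v$ at $Q$. This holds by construction if he is not $i$. If he is $i$, it holds because \eqref{eq:chain} makes $v$ a scoring winner at $P$. Hence $f(Q)=x$.

Next, $\pi(Q',z)\leq c<\pi(Q',x)$, so $f(Q')\neq x$. Let $vP_ix$. Since $\pi(P_i,v)=0$, we have $\pi(Q',v)\geq\pi(Q,v)\geq c$. If $v$ is a scoring winner at $Q'$, then so is $z$, and $\pi(Q,v)=c$. By the previous paragraph the tie-breaker is then not $i$, so he ranks $z$ first and $f(Q')\neq v$. Therefore $xP_if(Q')$.

\item[\textbf{3.}] $K\leq m-2$, $f$ is $A$-scoring, and $c=0$. Each of (i.a), (i.b) and (i.c) gives $d\leq n+1$, that is, $m-K-1\leq(n-1)K$. So the other agents can all clear $x$ and $z$ while, between them, vetoing or marking the $m-K-1$ alternatives other than $x$ that $P_i$ clears. At $Q$, only $x$ has penalty $0$. At $Q'$, $z$ has penalty $0$, while $x$ and everything above $x$ in $P_i$ have positive penalty. So $f(Q)=x$ and $xP_if(Q')$.

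\item[\textbf{4.}] $K\leq m-2$, $f$ is $A$-scoring, and $c=1$. The Claim gives $\pi(P_i',x)>1$, so $K\geq2$. Condition (i.b) fails, because $Kn<m$ would give every winner penalty $0$. So (i.c) holds, and $\rho>\nd\geq1$.

There are $m-K=(n-1)(K-1)+d-1$ alternatives above $x$ in $P_i$. Let the other agents veto disjoint sets of $K-1$ of them and mark each of the remaining $d-1$ twice. This is possible because $2(d-1)\leq n-1$. Since $K\leq m-2$, any leftover marks can avoid $x$ and $z$. At $Q$, $x$ has penalty $1$ and every other alternative has more. At $Q'$, $z$ has penalty at most $1$, while $x$ and everything above $x$ in $P_i$ have more. So $f(Q)=x$ and $xP_if(Q')$.
\end{enumerate}

\noindent($\Longrightarrow$) We proceed in two steps.

\medskip\noindent\textbf{Step 1: if \eqref{V} and (ii.c) fail, $f$ is not top-invariant.} By Theorem \ref{th:top}, $f$ is then not regret-free. Here $K\geq2$, and either $d\leq0$ or $\rho\leq\nd$. In the neutral case, let agent 1 be the tie-breaker.

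\begin{enumerate}
\item[\textbf{1.}] $K\leq m-2$. If $d\leq0$ and $\rho>1$, Lemma \ref{lem:cover} applies. Otherwise let $r=\lceil\rho\rceil$, and let $x$ be any alternative, chosen first in $\succ$ in the anonymous case. We construct a profile $P$ and an alternative $y$ such that:
\begin{itemize}
\item agent 2 has $x$ in position $K-1$, and everyone else ranks $x$ first;
\item $y$ is not vetoed and has exactly $r$ marks, one of them from agent 2;
\item every alternative has penalty at least $\rho$.
\end{itemize}
If $d\geq1$, then $dr\leq n$. Give the agents disjoint veto sets, with $x$ in position $K-1$ for agent 2. Assign $r$ agents to mark each of the $d$ unvetoed alternatives, and let $y$ be one that agent 2 is assigned to. Since $K\leq m-2$, the remaining marks can avoid $x$ and $y$.

If $d\leq0$ and $\rho=1$, place $x$ and $y$ in positions $K-1$ and $K$ for agent 2. There remain $nK-2\geq m-2$ positions with positive penalty. Fill them from $X\setminus\{x,y\}$ so that each of these alternatives appears.

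In both cases $x$ has penalty $\rho$ and wins every tie, so $f(P)=x$. But $y$ blocks $x$, because $r-1<\rho$. Lemma \ref{lem:block} applies.

\item[\textbf{2.}] $K=m-1$ and $n\geq3$. Lemma \ref{lem:many} applies unless $(n,m)=(5,3)$. In that case we use the profile from the proof of Theorem 2 of ABF. Let agents $1,\dots,5$ report $acb$, $cba$, $bac$, $abc$, $bac$, with $a$ first in $\succ$. The penalties of $a,b,c$ are $\rho+2$, $\rho+2$ and $3\rho+1$. So $a$ is chosen, although $b$ blocks it.

\item[\textbf{3.}] $K=m-1$, $n=2$ and $\rho>1$. If $m\geq4$, then $d\leq0$ and Lemma \ref{lem:cover} applies. If $m=3$, then $\rho\leq2$. Take $P_1:a,b,c$ and $P_2:c,b,a$, with $a$ first in $\succ$. The penalties of $a,b,c$ are $\rho,2,\rho$. So $a$ is chosen, although $b$ blocks it.

\item[\textbf{4.}] $K=m-1$, $n=2$ and $\rho=1$. In the anonymous case, let $b$ and $a$ be first and second in $\succ$. At $P_1:a,b,c,\dots$ and $P_2:c,b,a,\dots$ the outcome is $a$. If agent 2 swaps $c$ and $b$, it becomes $b$.

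In the neutral case the scores are not those of plurality, so $p_1>1$ and $m\geq4$. At $P_1:a,b,c,\dots$ and $P_2:c,b,\dots,a$ the only scoring winner is $c$. If agent 1 swaps $a$ and $b$, then $b$ ties with $c$ and is chosen. Both changes violate top-invariance.
\end{enumerate}
This completes part (ii).

\medskip\noindent\textbf{Step 2: if \eqref{V} holds but (i.a), (i.b) and (i.c) fail, an $A$-scoring rule is not regret-free.} Either $d\geq n+2$, or $K\geq2$ and $d\leq n\leq2d-2$. Let $a$ be first and $z$ last in $\succ$. We find a preference $P_1$ at which $a$ can be the outcome, such that the report $P_1'$ obtained by swapping $a$ and $z$ yields something better than $a$ against every subprofile. Such a lie has no witness.

\begin{enumerate}
\item[\textbf{1.}] $d\geq n+2$, that is, $Kn\leq m-2$. Let $P_1$ have $z$ in position $K$ and $a$ in position $K+1$. If the others rank $a$ first, the outcome is $a$. At every profile at least two alternatives have penalty $0$, so the outcome is cleared by all agents and is not $z$. Under $P_1'$ it is therefore above $a$ in $P_1$.

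\item[\textbf{2.}] $K\geq2$ and $d\leq n\leq2d-2$. Let $P_1$ have $z$ in position $K-1$ and $a$ in position $K$. As $d\leq n$ means $m-K\leq(n-1)K$, the others can rank $a$ first while vetoing or marking all the alternatives above $a$ in $P_1$. Then $a$ has penalty $1$ and no alternative has less, so the outcome is $a$.

Under $P_1'$ the outcome is not vetoed, so it is $z$ or lies above $a$ in $P_1$. Now $z$ has a mark and loses all ties. If it won, each of at least $d-1$ other unvetoed alternatives would have two or more marks. This requires $n\geq2d-1$, which is false.\hfill$\square$
\end{enumerate}

\subsection{Proof of Theorem \ref{th:selection}}\label{app:selection}

Part (ii) follows from Theorem \ref{th:top} and Lemmas \ref{lem:many} and \ref{lem:cover}.

\medskip
For part (i), first let $\rho\geq\nd$. Subtract $1$ from each of $s_1,\dots,s_{K-1}$. The new scores have the same $K$ and satisfy \eqref{V}, so their $N$-scoring rule is regret-free by Theorem \ref{th:scoring}. That rule picks an unvetoed alternative with fewest marks. Under the original scores this alternative has penalty at most $\nd\leq\rho$, so it is a scoring winner.

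Now let $\rho<\nd$ not be an integer, and suppose $f$ is a regret-free, hence top-invariant, selection. Put $r=\lceil\rho\rceil$, so that $1\leq r-1<\rho<r$ and $dr\leq n$. Give the agents disjoint veto sets, and let $x_i$ be the alternative in position $K-1$ for agent $i$. Assign $r$ agents to mark each of the $d$ unvetoed alternatives. Call the other $n-dr$ agents \emph{spare}. We use the following fact:
\begin{itemize}
\item[($*$)] If agent $i$ marks an unvetoed alternative that has exactly $r$ marks, that alternative blocks everything that $i$ vetoes.
\end{itemize}
It holds because the left side of \eqref{eq:block} is at most $r-1<\rho$.

\begin{enumerate}
\item[\textbf{1.}] $n-dr\neq1$. Arrange the spare agents, if any, in a circle, and let each mark $x_j$, where $j$ is his successor. If $i$ is not spare, $x_i$ has penalty $\rho$. So neither the unvetoed alternatives, with penalty $r$, nor the $x_j$ of spare agents $j$, with penalty $\rho+1$, are scoring winners. Any other alternative vetoed by a spare agent $j$ is blocked by $x_j$, as $1<\rho$. The remaining alternatives are blocked by ($*$). So there is no possible outcome, a contradiction.

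\item[\textbf{2.}] $n-dr=1$. Let the spare agent mark an unvetoed alternative $w$, and call the profile $P$. Let $j$ be any of the $r+1$ agents who mark $w$. Obtain $P^j$ by letting $j$ mark instead an alternative vetoed by another agent, keeping his lowest $K-1$ positions.

At $P^j$, each unvetoed alternative has penalty $r$ and $x_j$ has penalty $\rho<r$. So $f(P^j)$ is vetoed, and by ($*$) it is vetoed by $j$. By top-invariance, $f(P)=f(P^j)$. Hence $f(P)$ is vetoed by all the $r+1$ agents who mark $w$, although their veto sets are disjoint.
\end{enumerate}

For part (iii), the penalties are $(\rho,1,0)$. If $\rho=1$, every selection satisfies the majority criterion, so none is regret-free by Theorem \ref{th:condorcet}. The other values to be excluded are covered by the table below, in which every alternative is blocked. The last three columns give the penalty of the alternative, followed in brackets by a blocking alternative and the left side of \eqref{eq:block}.

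\begin{center}\footnotesize
\begin{tabular}{lllll}
\toprule
Range & Profile & $a$ & $b$ & $c$\\
\midrule
$1<\rho<3$ & $bca,cba,acb,acb,bac$ & $2\rho+1\ [c,\rho+2]$ & $2\rho+1\ [c,\rho+1]$ & $\rho+3\ [a,2\rho]$\\
$3\leq\rho<4$ & $bca,bca,acb,acb,abc$ & $2\rho\ [c,\rho+2]$ & $2\rho+1\ [c,\rho+2]$ & $\rho+4\ [a,2\rho]$\\
$4<\rho<5$ & $abc,abc,abc,abc,cba$ & $\rho\ [b,4]$ & $5\ [a,\rho]$ & $4\rho\ [a,\rho]$\\
\bottomrule
\end{tabular}
\end{center}

By Lemma \ref{lem:g}, it remains to show that $g_0$ is a selection if $\rho\geq5$ and that $g_1$ is a selection if $\rho=4$. Let $\rho\geq4$, $v=g_0(P)$ and $u\neq v$. Note that $\lambda(P,v)\in\{0,1\}$.

\begin{itemize}
\item Suppose $\lambda(P,u)=\lambda(P,v)$. The agents who rank $u$ or $v$ last cancel in the vote between them, so a majority of the other agents rank $v$ first. If $\lambda(P,v)=0$, then $\pi(P,v)\leq2<\pi(P,u)$. If $\lambda(P,v)=1$, then $\pi(P,v)\leq\rho+2\leq\pi(P,u)$.
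\item Suppose $\lambda(P,u)>\lambda(P,v)=1$. Then $\pi(P,v)\leq\rho+4\leq2\rho\leq\pi(P,u)$.
\item Suppose $\lambda(P,u)>\lambda(P,v)=0$. Then $\pi(P,v)\leq5$ and $\pi(P,u)\geq\rho$.
\end{itemize}
So $g_0$ is a selection if $\rho\geq5$. If $\rho=4$, then $\pi(P,u)<\pi(P,v)$ is possible only in the last case and with $\pi(P,u)=4$, which means that four agents rank $u$ first. An alternative ranked first by four agents has penalty at most $4$, and the others have at least $4$. Hence $g_1$ is a selection.\hfill$\square$

\subsection{Proof of Theorem \ref{th:condorcet}}\label{app:condorcet}

\noindent(i) $\Longrightarrow$ (ii). Condorcet consistency implies the majority criterion.

\medskip\noindent(ii) $\Longrightarrow$ (iii). Let $f$ be regret-free and satisfy the majority criterion. Suppose more than $n/2$ agents prefer $y$ to $f(P)$. Let them move $y$ to the top, one at a time. By Theorem \ref{th:top} the outcome stays $f(P)$, while the majority criterion requires $y$. So at every profile, no alternative beats the outcome by a strict majority.

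If $n\notin\{2,4\}$, split the agents into three groups of size at most $\lceil n/3\rceil<n/2$. Let the rankings of the three groups begin with $abc$, $bca$ and $cab$. If $n=4$ and $m\geq4$, let the four rankings begin with $abce$, $bcea$, $ceab$ and $eabc$. In both profiles every alternative is beaten by a strict majority, a contradiction.

\medskip\noindent(iii) $\Longrightarrow$ (i). For $n=2$, a dictatorship is regret-free and Condorcet consistent. For $(n,m)=(4,3)$, the rule $g_1$ is regret-free by Lemma \ref{lem:g}. Suppose $x$ beats both other alternatives, each time with at least three votes. If some agent ranks $x$ last, the other three rank it first, and $g_1$ chooses $x$. Otherwise $x$ has no last place and wins any majority vote, and no other alternative is first for three agents. Again $g_1$ chooses $x$.\hfill$\square$

\end{document}
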